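# Sharp lower intensity limits for stationary and interacting multi-soliton complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the peak intensity of incoherently coupled solitons can fall in a (1+1)-dimensional Kerr medium. For any number of solitons with arbitrary velocities, we prove that in every cross-section the peak exceeds one half of the peak of the strongest soliton taken alone. This limit was previously known only for stationary complexes. With at most $M$ solitons, the least possible ratio is shown to be $1/2+1/(2M^2)$ up to higher-order terms, and flat-top complexes which approach it are constructed.

---

Light beams in planar Kerr waveguides, pulses in fibers and matter waves in elongated condensates are all modeled by *the nonlinear Schrödinger equation* (NLSE). With one transverse dimension this equation is integrable [1], and each *soliton* carries a conserved eigenvalue. The height of the field, however, can change greatly when solitons overlap. It is therefore natural to ask which peak intensities $I_{max}$ are compatible with given eigenvalues.

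For coherent solitons, both ends of this range are understood. The peak amplitude can reach the sum of the soliton amplitudes [2], and sharp upper limits are also known for finite-gap waves and lattice solitons [3,4]. At the other end, let $r_1$ be the largest soliton amplitude. The scattering operator has an eigenvalue with imaginary part $r_1/2$, and it differs from a self-adjoint operator by a term of norm $\sqrt{I_{max}}$. Hence $I_{max}\ge r_1^2/4$. The beams $N\,{\rm sech}\,x$, for which $r_1=2N-1$ [5], show that the factor $1/4$ cannot be raised.

Solitons in *mutually incoherent* components do not interfere, and those with equal velocities form a stationary multi-soliton complex (MSC) [6]. Sukhorukov and Akhmediev [7] obtained an upper intensity limit for such fields, and proved that $I_{max}>r_1^2/2$ for a stationary MSC. They also found that the peak drops in slow collisions. Their lower limit rests on a stationary eigenvalue problem and does not cover this case. For collisions, we know of no earlier limit better than $r_1^2/4$. In this work, we prove that the limit $r_1^2/2$ holds *throughout every collision*. We then find its sharp corrections for a finite power and for a finite number of solitons, which appear to be new even for stationary MSCs.

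The amplitudes of $M$ incoherent components obey the integrable system [8]

$$
i\frac{\partial u_m}{\partial z}+\frac12\frac{\partial^2u_m}{\partial x^2}+Iu_m=0,\qquad I=\sum_{j=1}^M|u_j|^2 . \tag{1}
$$

Its solutions with one fundamental soliton in each component are given by [7,9]

$$
\sum_{m=1}^M\frac{e_je_m^*\,u_m}{k_j+k_m^*}+\frac{u_j}{2r_j}=-e_j,\qquad e_j=\chi_j\,e^{k_jx+ik_j^2z/2}. \tag{2}
$$

Here the eigenvalues $k_j=r_j+i\mu_j$ are distinct, $r_1\ge r_2\ge\dots>0$ are the amplitudes, $\mu_j$ are the velocities, and the constants $\chi_j\ne0$ set the positions and phases. We fix an arbitrary $z$, write $I_{max}=\max_xI(x,z)$, and denote $x$-derivatives by primes.

We first put Eqs. (2) in matrix form. Let $R={\rm diag}(r_j)$, $\Lambda={\rm diag}(\mu_j)$, $k=R+i\Lambda$, $a_j=-\sqrt{2r_j}\,e_j$ and $G_{jm}=a_ja_m^*/(k_j+k_m^*)$. Then $u=(2R)^{1/2}v$ with $v=(1+G)^{-1}a$, and

$$a'=ka,\qquad G'=aa^\dagger=kG+Gk^\dagger .$$

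Rank-one relations of this type are familiar in soliton theory [10]. The matrix $G=\int_{-\infty}^xaa^\dagger dx$ is positive definite. Put $Z=(1-G)(1+G)^{-1}$, so that $(1+G)^{-1}=(1+Z)/2$. The relations above give

$$Z'=-2vv^\dagger,\qquad v'=(ZR+i\Lambda)v,\qquad 2vv^\dagger=R-ZRZ-i[\Lambda,Z].$$

In terms of the Hermitian matrices $S=R^{1/2}ZR^{1/2}$ and $C=i[\Lambda,S]$, these read

$$
S'=-uu^\dagger,\qquad u'=(S+i\Lambda)u,\qquad uu^\dagger=R^2-S^2-C. \tag{3}
$$

We have $-R<S<R$, and $S\to\pm R$ as $x\to\mp\infty$. The determinant $\tau=\det(1+G)$ satisfies $(\ln\tau)'={\rm tr}(R-S)$. Hence $I=(\ln\tau)''$, and the total power is $P=\int I\,dx=2\sum_jr_j$.

Equations (3) contain the inequality of Ref. [7]. For real $\mu$ and $B=S+i(\Lambda-\mu)$, they give $R^2+(\Lambda-\mu)^2-uu^\dagger=BB^\dagger\ge0$, and so

$$
I\le\max_j\,[r_j^2+(\mu_j-\mu)^2]. \tag{4}
$$

To obtain a limit from below, we introduce a parameter $\kappa$ and the function

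$$
\phi(x,\kappa)=e^{\kappa x}\frac{\det(\kappa+S)}{\det(\kappa+R)}=e^{\kappa x}\frac{\det(1+bG)}{\det(1+G)},\qquad b=\frac{\kappa-R}{\kappa+R}. \tag{5}
$$

Its logarithmic derivative is $p=\kappa-\sigma$, where $\sigma=u^\dagger Fu$ and $F=(\kappa+S)^{-1}$. Since $F'=Fuu^\dagger F$, Eqs. (3) yield

$$\sigma'=\sigma^2+2(I-\kappa\sigma)+i\,{\rm tr}\big([F,\Lambda]\,uu^\dagger\big).$$

We substitute $uu^\dagger=R^2-S^2-C$ in the trace. The term with $R^2$ vanishes because $R$ commutes with $\Lambda$, and the term with $S^2$ vanishes because $S$ commutes with $F$. In the remaining term, $[F,\Lambda]=-iFCF$. We thus arrive at the identity

$$
\frac{\phi''}{\phi}=p'+p^2=\kappa^2-2I+H,\qquad H={\rm tr}(FCFC)=\sum_{l,n}\frac{|C_{ln}|^2}{(\kappa+s_l)(\kappa+s_n)}, \tag{6}
$$

where the sum is written in an eigenbasis of $S$, with eigenvalues $s_n\in(-r_1,r_1)$. The velocities appear explicitly only in $H$, and *this term is nonnegative for* $\kappa\ge r_1$.

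Now take $\kappa=r_1$. Then $\det(1+bG)$ is the determinant $\tau$ of another solution, obtained by the replacement $\chi_j\to\sqrt{b_j}\chi_j$. In that solution the solitons of amplitude $r_1$ are absent and the others are shifted. We denote its intensity by $\tilde I\ge0$, so that $\int\tilde I\,dx\le P-2r_1$. With $w=p(x,r_1)$, Eqs. (5) and (6) become

$$
w'=\tilde I-I,\qquad I+\tilde I=r_1^2-w^2+H. \tag{7}
$$

For $H=0$ this is the classical removal of a ground state, as used in Ref. [11]. The function $w$ runs from $r_1$ at $x=-\infty$ to a value not exceeding $-r_1$ at $x=+\infty$. Therefore $\phi(x,r_1)$ is positive and decays exponentially on both sides. Multiplying Eq. (6) by $\phi^2$ and integrating, we find

$$\int(2I-r_1^2)\,\phi^2dx=\int(\phi'^2+H\phi^2)\,dx>0 .$$

It follows that, for all velocities and positions and at every $z$,

$$
I_{max}>r_1^2/2. \tag{8}
$$

We will prove two refinements of this result. The first also holds for every solution (2) at every $z$:

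$$
I_{max}\ge\frac{r_1^2}{2}\left[1+\frac{\pi^2r_1^2}{4(P+2r_1)^2}\right]. \tag{9}
$$

Neither of the constants $1/2$ and $\pi^2/4$ can be increased. The second concerns the infimum over all solutions with at most $M$ solitons and over all $z$:

$$
\inf\frac{I_{max}}{r_1^2}=\frac12+\frac{1}{2M^2}\left[1+O(M^{-1/7})\right],\qquad M\to\infty. \tag{10}
$$

We first construct stationary MSCs which approach these limits, and then show that no collision can go below them.

*Stationary MSC.* Let all $\mu_j=0$, so that $C=H=0$. Then $\phi$ is the Jost solution for the reflectionless potential $V=2I$. Equations (3) and (4) give $S^2\le R^2$, $I\le r_1^2$ and $I'=2u^\dagger Su$. Hence

$$
V\le2r_1^2,\qquad |V'|\le2r_1V,\qquad|\phi(x,i\xi)|^2=\frac{\det(\xi^2+S^2)}{\det(\xi^2+R^2)}\le1 \tag{11}
$$

for real $\xi$. The familiar complexes $I=\frac12M(M+1)\,{\rm sech}^2x$ have $r_1=M$. They show that the constant in Eq. (8) is optimal, but they approach it only at the rate $1/M$.

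A flat top does better. We start from a wide well and discard its reflection coefficient, as in Refs. [12]. The difficulty is to show that this creates no overshoot of the order of the correction in Eq. (10).

Fix a smooth nonincreasing function $\eta(t)$, equal to $1$ for $t\le0$ and to $t^{-5/2}$ for $t\ge2$. For large $L$, put

$$W(x)=\eta(t),\qquad t=\frac{|x|-L/2}{\ell},\qquad\ell=L^{6/7}.$$

Let $-r_j^2$ be the eigenvalues of $-d^2/dx^2-W$. The trial function $\cos(\pi x/L)$ on the plateau gives $1-\pi^2/L^2\le r_1^2<1$.

To count the eigenvalues, we impose zero boundary conditions at $x=\pm L/2$, which removes at most two of them. The plateau then has at most $L/\pi$ bound states. A monotone well on a half-line has at most $(2/\pi)\int\sqrt W\,dx$ of them [13]. The total number is thus at most $L/\pi+O(\ell)$.

Next we estimate the reflection coefficient $\rho(\xi)$ of the equation $f''+Qf=0$, where $Q=\xi^2+W$ and $\xi\neq0$. For $t\ge0$, let $d=\ell(1+t)$ and $\lambda=d\sqrt Q$. Then $\partial_x^nQ=O(Q/d^n)$ uniformly in $\xi$, and $\lambda$ is comparable to

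$$\ell\max\{|\xi|(1+t),\,(1+t)^{-1/4}\}\ \ge\ \lambda_*\equiv\ell|\xi|^{1/5}.$$

Suppose that $\lambda_*$ exceeds a sufficiently large constant. The Liouville transformation $dy=\sqrt Q\,dx$, $f\to Q^{1/4}f$ [14] preserves $|\rho|$. It replaces $Q$ by $1+\epsilon_1$, with $\epsilon_1=Q^{-3/4}(Q^{-1/4})''$. We repeat this transformation. Each step applies two derivatives in the current coordinate, and each derivative gains a factor $O(1/\lambda)$. After $n$ steps, $\epsilon_n$ therefore vanishes on the plateau, and $\partial_x^j\epsilon_n=O(\lambda^{-2n}d^{-j})$ elsewhere. Variation of constants after four steps gives

$$|\rho|=O\Big(\int|\epsilon_4|\sqrt Q\,dx\Big)=O\Big(\int_0^\infty\frac{dt}{\lambda^7(1+t)}\Big)=O(\lambda_*^{-7}).$$

For the remaining $\xi$ we use $|\rho|\le1$. Altogether,

$$
\int|\rho|\,d\xi=O(\ell^{-5}). \tag{12}
$$

We also need a bound on the Jost solution $f$, which behaves as $e^{i\xi x}$ at $x\to-\infty$. The quantity $\mathcal E=|f|^2+|f'|^2/Q$ satisfies

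$$\mathcal E(-\infty)=2,\qquad \mathcal E'=-Q'|f'|^2/Q^2,\qquad (Q\mathcal E)'=Q'|f|^2 .$$

Hence $\mathcal E\le2$ for $x\le0$, and $Q\mathcal E\le2(1+\xi^2)$ for $x\ge0$. At $x\to+\infty$, $Q\mathcal E$ tends to $2\xi^2(1+|\rho|^2)/(1-|\rho|^2)$. We conclude that

$$
|f|^2\le2/W(x),\qquad(1-|\rho|^2)^{-1}\le1+\xi^{-2}. \tag{13}
$$

Since $\int(1+|x|)W\,dx<\infty$, the standard inverse scattering theory applies [15]. The Jost solution has the form $e^{\kappa x}+\int_{-\infty}^xK(x,y)e^{\kappa y}dy$, with $K(x,x)=-\frac12\int_{-\infty}^xW\,dy$. For $y<x$, its kernel solves the Marchenko equation

$$K(x,y)+\Omega(x+y)+\int_{-\infty}^xK(x,s)\,\Omega(s+y)\,ds=0,$$

$$\Omega(s)=\sum_jc_j^2e^{r_js}+\frac1{2\pi}\int\rho\,e^{i\xi s}d\xi,$$

where $c_j$ are the norming constants. Setting $\rho=0$ produces the stationary MSC with $a_j=c_je^{r_jx}$. This is the complex we want, and we compare its potential $V=2I$ with $W$.

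For real $g\in L^2(-\infty,x)$, let $h(\kappa)=e^{\kappa x}+\int_{-\infty}^xg(y)e^{\kappa y}dy$ and

$$J_\rho[g]=\int_{-\infty}^xg^2dy+\sum_jc_j^2h(r_j)^2+\frac1{2\pi}\int\rho\,h(i\xi)^2d\xi .$$

This functional is convex because $|\rho|\le1$, and its Euler equation is the Marchenko equation. Its minimum is therefore $\Omega(2x)+\int_{-\infty}^x K(x,y)\Omega(x+y)\,dy=-K(x,x)$. Thus $\min J_\rho=\frac12\int_{-\infty}^xW\,dy$ is attained at $h=f$, and $\min J_0=\frac12\int_{-\infty}^xV\,dy$ is attained at $h=\phi$.

We use each minimizer as a trial function in the other problem. For $\Delta(x)=\int_{-\infty}^x(V-W)\,dy$, this gives

$$-\frac1\pi\int|\rho||\phi|^2d\xi\le\Delta(x)\le\frac1\pi\int|\rho||f|^2d\xi .$$

By Eqs. (11)–(13), $\Delta=O(\ell^{-5}/W)$. In addition, the first trace formula [15,16] states that

$$\Delta(+\infty)=4\sum_jr_j-\int W\,dx=-\frac1\pi\int\ln(1-|\rho|^2)\,d\xi .$$

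This tends to zero as $L\to\infty$, by Eq. (13) and dominated convergence.

Consider the region $t\le\ell$, where $W\ge\ell^{-5/2}$. By Eq. (11), $\Delta''=O(1)$. Taylor's formula with the step $(\ell^5W)^{-1/2}$ then gives

$$V-W=\Delta'=O\big((\ell^5W)^{-1/2}\big).$$

So $V\le1+O(\ell^{-5/2})$ where $W\ge1/2$, and $V\le1/2+o(1)$ in the rest of this region.

In each tail $t>\ell$, the integral of $W$ is $O(\ell^{-1/2})$, and $\Delta=o(1)$ at both ends of the tail. The integral of $V$ over the tail is therefore $o(1)$. Since $|V'|\le2V$, we have $V=o(1)$ there as well.

Consequently $\max V\le1+O(\ell^{-5/2})$. We have obtained an MSC with at most $L/\pi+O(L^{6/7})$ solitons for which

$$
P=\frac L2+O(L^{6/7}),\qquad\frac{2I_{max}}{r_1^2}\le1+\frac{\pi^2}{L^2}\left[1+O(L^{-1/7})\right]. \tag{14}
$$

Since $r_1\to1$, the constants in Eq. (9) cannot be increased. Choosing $L=\pi M-{\rm const}\cdot M^{6/7}$ with a large enough constant proves the upper estimate in Eq. (10).

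*Interacting MSCs.* We now allow arbitrary velocities and prove Eq. (9). It is immediate if $I_{max}\ge r_1^2$, because $P\ge2r_1$. Otherwise, we define positive numbers $q$ and $w_0$ by

$$q^2=2I_{max}-r_1^2,\qquad w_0^2=r_1^2-I_{max}.$$

Since $H\ge0$, Eqs. (7) give $\tilde I\ge w_0^2-w^2$ and then $-w'\le q^2+w^2$. At every $x$, therefore,

$$\tilde I\ge-w'\,\frac{\max(w_0^2-w^2,0)}{q^2+w^2}.$$

We integrate over $x$, recalling that $w$ passes from $r_1$ to $-r_1$ or below. With $q=\sqrt{I_{max}}\sin\theta$ and $w_0=\sqrt{I_{max}}\cos\theta$, the result is

$$P-2r_1\ge\int_{-w_0}^{w_0}\frac{w_0^2-w^2}{q^2+w^2}\,dw=\frac{\pi I_{max}}{q}-2\sqrt{I_{max}}\Big(\frac\theta{\sin\theta}+\cos\theta\Big).$$

The last bracket is at most $2/(1+\cos\theta)+\cos\theta\le2$. Using $r_1^2/2<I_{max}<r_1^2$, we get $P+2r_1\ge\pi r_1^2/(2q)$, which is Eq. (9).

For the lower estimate in Eq. (10), we show that a low peak forces a long plateau, and that a long plateau requires many solitons. We rescale so that $2I_{max}=1$. Then $q^2=1-r_1^2$ and $2I_{max}/r_1^2\ge1+q^2$, so we may assume that $q\le1/M$.

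Let $\phi$ denote $\phi(x,r_1)$, shifted and normalized to have its maximum $\phi=1$ at $x=0$. By Eq. (6), $\phi''+q^2\phi=D\phi$ with $D=1-2I+H(x,r_1)\ge0$. Thus

$$\phi(x)=\cos qx+\frac1q\int_0^x\sin[q(x-y)]\,D\phi\,dy\ge\cos qx\quad\text{for }|qx|\le\pi/2 .$$

At $qx=\pm\pi/2$ the left side is at most $1$. Inserting $\phi\ge\cos qy$ in the integral, we obtain

$$
\int_{|qx|\le\pi/2}D\cos^2qx\,dx\le2q. \tag{15}
$$

We count the solitons by a phase integral, as in Sturm's theory, using Eq. (6) at $\kappa=i\xi$ with $0<\xi<1$. By Eqs. (3),

$${\rm Im}\,p-\xi=\xi\,u^\dagger(\xi^2+S^2)^{-1}u=-[{\rm tr}\arctan(S/\xi)]' .$$

This function is nonnegative, and its integral over the whole line is $2\sum_j\arctan(r_j/\xi)<\pi M$.

Equation (6) takes the form $p'+p^2=-\gamma^2+D_\xi$, where $\gamma=\sqrt{1+\xi^2}$ and $D_\xi=1-2I+H(x,i\xi)$. Since $0<r_1+s_n<2$, we have

$$|H(x,i\xi)|\le\xi^{-2}\,{\rm tr}\,C^2\le4\xi^{-2}H(x,r_1),$$

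and hence $|D_\xi|\le4D/\xi^2$. Now divide the equation for $p$ by $p+i\gamma$ and take the imaginary part. As $|p+i\gamma|\ge\gamma\ge1$, this gives

$${\rm Im}\,p\ge1-[\arg(p+i\gamma)]'-4D/\xi^2 .$$

The argument stays in $(0,\pi)$. Integrating over $|qx|\le\pi/2-\xi$ and using Eq. (15), we find

$$\pi M\ge\frac{(1-\xi)(\pi-2\xi)}q-\pi-\frac{8q}{\xi^2\sin^2\xi}.$$

The choice $\xi=q^{2/5}$ yields $qM\ge1-O(q^{2/5})\ge1-O(M^{-2/5})$. Together with Eq. (14), this proves Eq. (10).

Identity (6) has two further consequences. First, at a zero of $w$, Eq. (7) gives

$$I_{max}\ge r_1^2-\max_x\tilde I .$$

The upper limit (4) for the weaker solitons thus becomes a lower limit for the whole field. For a stationary MSC it reads $I_{max}\ge r_1^2-r_2^2$, with equality for $I=3\,{\rm sech}^2x$.

Second, the terms of order $\kappa^{-2}$ in Eq. (6) give $I^2=2u^\dagger S^2u+{\rm tr}\,C^2-(u^\dagger Su)'$. Since $u^\dagger S^2u=-\frac13({\rm tr}\,S^3)'$, we have

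$$\int I^2dx=\frac43\sum_jr_j^3+\int{\rm tr}\,C^2\,dx .$$

Although a collision can lower the peak, it *never lowers the mean intensity* $\int I^2dx/P$ below its value for separated solitons.

Finally, we note that incoherence is essential. The coherent beam $2\,{\rm sech}\,x$ has $I_{max}=4r_1^2/9$ and violates Eq. (8). On the other hand, our limits are statements about the function $(\ln\tau)''$ alone. They therefore also apply to the contrast $|I-I_b|$ of any wave on a background whose profile is $I_b\pm(\ln\tau)''$.

In conclusion, we have shown that incoherently coupled solitons always keep more than half of the peak intensity of the strongest one, however they collide. The leading corrections for large power and for a large number of solitons are the same for interacting and stationary complexes, and flat-top MSCs attain them asymptotically. The exact minimum for an arbitrary prescribed set of eigenvalues remains open.

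---

[1] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[2] N. N. Akhmediev and N. V. Mitzkevich, IEEE J. Quantum Electron. **27**, 849 (1991).

[3] M. Bertola and A. Tovbis, arXiv:1601.00875; O. C. Wright, arXiv:2607.01348.

[4] J. Adriazola and P. G. Kevrekidis, arXiv:2612.08515.

[5] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).

[6] N. Akhmediev and A. Ankiewicz, Chaos **10**, 600 (2000).

[7] A. A. Sukhorukov and N. N. Akhmediev, Phys. Lett. A **305**, 160 (2002); arXiv:nlin/0103026.

[8] S. V. Manakov, Sov. Phys. JETP **38**, 248 (1974).

[9] Y. Nogami and C. S. Warke, Phys. Lett. A **59**, 251 (1976).

[10] A. Kasman and M. Gekhtman, arXiv:math-ph/0011011; A. Dimakis and F. Müller-Hoissen, arXiv:nlin/0701010.

[11] R. Benguria and M. Loss, Math. Res. Lett. **7**, 195 (2000).

[12] H. B. Thacker, C. Quigg, and J. L. Rosner, Phys. Rev. D **18**, 274 (1978); P. D. Lax and C. D. Levermore, Commun. Pure Appl. Math. **36**, 253 (1983); M. Selg, arXiv:1501.04190.

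[13] F. Calogero, Commun. Math. Phys. **1**, 80 (1965); J. H. E. Cohn, J. London Math. Soc. **40**, 523 (1965).

[14] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974), Chap. 6.

[15] V. A. Marchenko, *Sturm–Liouville Operators and Applications* (Birkhäuser, Basel, 1986), Chap. 3.

[16] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971).
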